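\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt}
\newcommand{\head}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
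\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wb}{\overline}
\newcommand{\Es}{E_{a,{\rm s}}}
\newcommand{\Ws}{W_a^{\rm s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\orb}{orb}

\begin{document}
\begin{center}
{\Large\bf The Ultrametric Stable Manifold Theorem\\[2mm]
without Hyperbolicity}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $p$ be a fixed point of a diffeomorphism $f$ of a Banach manifold over a
complete ultrametric field, and $a\in\;]0,1]$. Gl\"ockner showed that the
$a$-stable set of $p$ is an immersed submanifold if $f$ is analytic and $T_p(f)$
is $a$-hyperbolic. We replace hyperbolicity by a sharp condition and allow
every order of differentiability. If $f$ is at least $C^2$, it suffices that the
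$a$-stable subspace be complemented and that $T_p(f)^{-n}$ have norm $O(a^{-2n})$
on the quotient. For $C^1$-maps, the bound is $O(a^{-n})$. These conditions are
necessary if stable directions may be added. They hold automatically in finite
dimensions, and whenever the $a$-stable subspace has finite codimension.
For $C^2$-maps, we also find the exact condition when the $a$-stable subspace is
not complemented. A spectral gap anywhere in $[a^2,a]$ then suffices, and this
interval is optimal.
\end{abstract}
{\footnotesize {\em Classification}: 37D10 (Primary); 46S10, 26E30, 37P20 (Secondary)\\[3mm]
{\bf Contents}\\[1.6mm]
1. Introduction and statement of main results\dotfill\pageref{secintro}\\
2. Preliminaries and notation\dotfill\pageref{secprel}\\
3. Admissible operators\dotfill\pageref{secadm}\\
4. Mappings between sequence spaces\dotfill\pageref{secseq}\\
5. Construction of local stable manifolds\dotfill\pageref{secloc}\\
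6. Global stable manifolds\dotfill\pageref{secglob}\\
7. Necessity of the hypotheses\dotfill\pageref{secnec}\\
8. Examples\dotfill\pageref{secex}\\[1.6mm]
Appendix A: Proof of Proposition~\ref{nem} for $2\leq k\leq\infty$\dotfill\pageref{app}}

\section{Introduction and statement of main results}\label{secintro}
Over a complete ultrametric field, the points which approach a fixed point of an
analytic diffeomorphism at a prescribed exponential rate form an immersed
submanifold, provided that the tangent map has a spectral gap at this rate. This is
Gl\"ockner's Ultrametric Stable Manifold Theorem \cite[Theorem~1.3]{INV}.
We show that no gap is needed, and determine what is needed instead.

\head{Definitions and main results.} We work in the following setting.
\begin{numba}\label{setting}
Let $\K$ be a complete ultrametric field, $a\in\;]0,1]$ and
$k\in\N\cup\{\infty,\omega\}$. Here $C^\omega$ means analytic, $C^1$ means strictly
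differentiable (see Section~\ref{secprel}), and ``$k\geq2$'' includes $\infty$
and $\omega$. Put
\[
b:=a\quad\mbox{if $k=1$},\qquad\quad b:=a^2\quad\mbox{if $k\geq 2$}.
\]
Let $M$ be a $C^k$-manifold modelled on an ultrametric Banach space, and $p$ be a
fixed point of a $C^k$-diffeomorphism $f\colon M\to M$. Write $E:=T_p(M)$ and
$\alpha:=T_p(f)$.
\end{numba}
\begin{defn}
The \emph{$a$-stable set} $\Ws=\Ws(f,p)$ consists of all $x\in M$ with
$f^n(x)\to p$ and $a^{-n}\|\kappa(f^n(x))\|\to0$, where $\kappa$ is any chart with
$\kappa(p)=0$. For a continuous linear self-map $\alpha$ of any ultrametric Banach
space~$E$, the \emph{$a$-stable subspace} is
\[
\Es:=\{v\in E\colon a^{-n}\|\alpha^nv\|\to0\mbox{ as }n\to\infty\}.
\]
We call $\alpha$ \emph{$a$-contractive} if $\Es=E$.
\end{defn}
Recall from \cite{INV} that $\alpha$ is \emph{$c$-hyperbolic}, for $c>0$, if
$E=E_1\oplus E_2$ and $\alpha=\alpha_1\oplus\alpha_2$, with $\alpha_2$ invertible,
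$\|\alpha_1\|<c$ and $\|\alpha_2^{-1}\|<1/c$, for an equivalent ultrametric norm which
is the maximum of its restrictions to the summands. Instead of $a$-hyperbolicity,
we consider the following conditions on an automorphism~$\alpha$:
\begin{itemize}
\item[(H1)] $\Es$ is complemented in $E$, i.e., it is the image of a continuous
projection.
\item[(H2)] The automorphism $\wb\alpha$ of $E/\Es$ induced by $\alpha$ satisfies
\[
\sup_{n\in\N}\,b^n\|\wb\alpha^{\,-n}\|<\infty .
\]
\end{itemize}
Every $a$-hyperbolic automorphism satisfies both. However, the conditions require
neither an invariant complement nor a uniform contraction of $\Es$ by a factor less
than~$a$. If $k\geq2$ and $a<1$, the rates of contraction on $\Es$ and on $E/\Es$ may
even overlap.
\begin{thm}[Stable Manifold Theorem]\label{main}
In the situation of {\rm\ref{setting}}, assume {\rm(H1)} and {\rm(H2)}. Then $\Ws$
carries exactly one $C^k$-manifold structure with the following properties:
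\begin{itemize}
\item[\rm(a)] The inclusion map $\Ws\to M$ is a $C^k$-immersion;
\item[\rm(b)] Its tangent map at $p$ has image $T_p(M)_{a,{\rm s}}$;
\item[\rm(c)] $f$ induces a $C^k$-diffeomorphism of $\Ws$.
\end{itemize}
Furthermore, $p$ has a basis of open neighbourhoods $\Omega$ in $\Ws$ which satisfy
$f(\Omega)\sub\Omega$ and $\Ws=\bigcup_{n\geq0}f^{-n}(\Omega)$, and which are
submanifolds of~$M$.
\end{thm}
\begin{cor}\label{findim}
If $M$ is finite-dimensional, or more generally if $\Es$ has finite codimension
in~$E$, then the conclusions of Theorem~{\rm\ref{main}} hold with no further
hypothesis on $T_p(f)$.
\end{cor}
This is false over $\R$, as one sees from a diffeomorphism equal to $x+x^2$ near~$0$,
with $a=1$. One might hope that over ultrametric fields no hypothesis is needed in
infinite dimensions either. This is not so: an $a$-stable set can be a pair of
crossing lines (Example~\ref{cross}). In fact, among all hypotheses on $T_p(f)$
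which are preserved by adding $a$-contractive summands, (H1) and (H2) are the weakest
possible.
\begin{thm}[Converse]\label{converse}
Let $a$, $k$ and $b$ be as in {\rm\ref{setting}}. For an automorphism $\alpha$ of an
ultrametric Banach space, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\alpha$ satisfies {\rm(H1)} and {\rm(H2)}.
\item[\rm(ii)] $\Ws(f,p)$ admits a $C^k$-manifold structure with properties
{\rm(a)--(c)}, for every $C^k$-diffeomorphism $f$ and fixed point $p$ such that $T_p(f)$
is conjugate to $\alpha\oplus\beta$ for some $a$-contractive automorphism~$\beta$.
\end{itemize}
If $k\geq2$ and {\rm(i)} fails, then {\rm(ii)} fails for a polynomial diffeomorphism
of degree~$2$, for which not even a $C^2$-structure with {\rm(a)--(c)} exists.
\end{thm}
Condition (H1) is forced by the notion of an immersion. But $\Es$ is always a Banach
space in a natural norm, even if it is not closed in~$E$. So we can go further if we
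replace (a) by:
\begin{itemize}
\item[(a)$'$] The inclusion map $\Ws\to M$ is $C^k$ and has injective tangent maps.
\end{itemize}
For $c>0$, let $\cS_c(E)$ be the Banach space of all sequences $z=(z_n)_{n\geq0}$
in~$E$ with $c^{-n}\|z_n\|\to0$, with norm $\|z\|_c:=\max_nc^{-n}\|z_n\|$. Write
\[
L_\alpha z:=(z_{n+1}-\alpha z_n)_{n\geq0}.
\]
\begin{defn}
A continuous linear map $\alpha\colon E\to E$ is \emph{$(a,b)$-admissible} if there is
a continuous linear map $R\colon\cS_b(E)\to\cS_a(E)$ with $L_\alpha Rh=h$ for all
$h\in\cS_b(E)$.
\end{defn}
Proposition~\ref{crit} restates this in terms of operators on~$E$. Under (H1),
admissibility is equivalent to (H2).
\begin{thm}\label{weak}
In the situation of {\rm\ref{setting}}, let $\alpha$ be $(a,b)$-admissible. Then $\Ws$
carries exactly one $C^k$-manifold structure with {\rm(a)$'$}, {\rm(b)} and {\rm(c)}.
The last assertion of Theorem~{\rm\ref{main}} also holds, except that $\Omega$ need not
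be a submanifold of~$M$.

Conversely, for $k\geq2$, Theorem~{\rm\ref{converse}} remains true if {\rm(a)} is
replaced by {\rm(a)$'$} and {\rm(i)} by $(a,a^2)$-admissibility.
\end{thm}
\begin{cor}\label{window}
If $k\geq2$ and $T_p(f)$ is $c$-hyperbolic for some $c\in[a^2,a]$, then $\Ws$ carries
exactly one $C^k$-manifold structure with {\rm(a)$'$}, {\rm(b)} and {\rm(c)}.
\end{cor}
By contrast, $c$-hyperbolicity for \emph{all} $c\notin[a^2,a]$ is not enough
(Example~\ref{border}).

\head{General remarks.} Theorem~\ref{converse} concerns $\alpha$ together with all
of its extensions $\alpha\oplus\beta$. We do not classify the operators for which (ii)
holds merely for $T_p(f)=\alpha$. Example~\ref{needbeta} shows that there are more
of these, so $\beta$ cannot be omitted from the statement.

\head{Methods.} As in Irwin's proof of the real theorem \cite{Irw}, and its variants
in \cite{Wel}, \cite{AaM} and \cite{INV}, we apply the inverse function theorem in a
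space of sequences to find whole orbits. Two facts let us dispense with the gap.
First, along an orbit of size $o(a^n)$, the non-linear part of a $C^2$-map has size
$o(a^{2n})$. Thus $L_\alpha z=h$ only has to be solved for $h\in\cS_{a^2}(E)$. Second,
an ultrametric series converges as soon as its terms tend to~$0$. This gives the
borderline case in (H2), and the case $a=1$. For the converse, we take $\beta$ to be a
weighted shift and recover a right inverse of $L_\alpha$ from the second derivative
of the stable manifold.

\head{Relations to the literature.} The stable set ($a=1$) of a non-hyperbolic fixed
point was made a manifold by Gl\"ockner for analytic automorphisms of Lie groups whose
tangent map has a centre subspace \cite[Theorem~D and Proposition~6.3]{FIN}, and for
analytic endomorphisms of finite-dimensional Lie groups over local fields \cite{BIG}.
For general diffeomorphisms, the global theorems in \cite{INV} and \cite{FIN} assume
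$a$-hyperbolicity, also in finite dimensions. Non-analytic versions of the hyperbolic
theorem were announced in \cite{FIO} and \cite[\S3]{ASP}.

Admissibility of pairs of function spaces goes back to Perron \cite{Per} and to Massera
and Sch\"affer \cite{MaS}. Over $\R$, de la Llave \cite{Ll1}, \cite{Ll2} and Cabr\'e,
Fontich and de la Llave \cite{CFL} construct invariant manifolds under spectral
non-resonance conditions in place of a gap; \cite{Ll2} and \cite{CFL} also do without an
invariant complement. The idea of comparing the transversal rates with the
\emph{square} of the tangential ones comes from this theory. What appears to be new
here is the identification of the whole $a$-stable set in the absence of a gap, the
borderline case, the non-closed tangent spaces, and the converse.

\section{Preliminaries and notation}\label{secprel}
The absolute value of $\K$ is non-trivial, and all Banach spaces are ultrametric Banach
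spaces over~$\K$. We write $B_r^E$ (or $B_r$) for $\{x\in E\colon\|x\|<r\}$, $\cL(E)$ for
the algebra of continuous linear self-maps, and $\GL(E)$ for its unit group.
We have $\|x+y\|=\|x\|$ if $\|y\|<\|x\|$. If $x_n\to0$, then $\sum x_n$ converges and has
norm at most $\max\|x_n\|$. The open mapping and closed graph theorems are used
freely (see \cite{Roo}).

\head{Differentiable maps.} Let $g\colon U\to F$ be a map on an open set $U\sub E$.
It is \emph{$C^1$} if for each $x\in U$ there is a continuous linear map $g'(x)$ such that
the Lipschitz constant of $g-g'(x)$ on $x+B_r$ tends to $0$ as $r\to0$.

Call $g$ of class $\cD^0$ if it is continuous. Recursively, call $g$ of class
$\cD^{j+1}$ if it is continuous and there is a map $g^{[1]}$ of class $\cD^j$ on
$\{(x,v,t)\in U\times E\times\K\colon x+tv\in U\}$ with
\[
g(x+tv)-g(x)=t\,g^{[1]}(x,v,t).
\]
For $2\leq k<\infty$, \emph{$C^k$} means $\cD^k$, as in \cite{BGN}, and $C^\infty$ means
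$C^k$ for all finite~$k$. We write $g^{[2]}:=(g^{[1]})^{[1]}$. Finally, $g$ is
\emph{analytic} if each $x\in U$ admits $r>0$ and continuous $j$-linear maps $\Lambda_j$
with $\|\Lambda_j\|r^j\to0$ and $g(x+y)=\sum_j\Lambda_j(y,\ldots,y)$ for $y\in B_r$.
The sum of any such series is analytic on $B_r$ \cite[4.2.4]{Bou}.

The following facts can be found in \cite{Bou}, \cite{BGN} and \cite[\S3]{IMP}. Each of
these classes is defined by a local property, contains the continuous multilinear maps,
and is closed under composition, with the usual chain rule. Analytic maps are $C^\infty$.
A $C^2$-map $g$ is $C^1$, with $g'(x)v=g^{[1]}(x,v,0)$, and its iterated directional
derivative $d^2g(x)\colon E\times E\to F$ is continuous and bilinear.

For the next theorem, see \cite[5.7.6]{Bou} if $k=\omega$, \cite[\S7]{IMP} if
$k\in\{1,\infty\}$, and \cite[\S5]{FIO} for the remaining~$k$.
\begin{thm}[Inverse Function Theorem]\label{IFT}
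Let $g\colon E\supseteq U\to F$ be $C^k$, with $g(0)=0$ and $g'(0)$ an isomorphism. Then
$g$ restricts to a $C^k$-diffeomorphism between open $0$-neighbourhoods.
\end{thm}
If $g'(0)=\id_E$, then $\Lip(g-\id)<1$ near $0$. Hence $g$ is then an isometric
$C^k$-diffeomorphism of $B_r^E$ onto itself, for all small $r>0$.

\head{Manifolds.} Manifolds are Hausdorff and modelled on Banach spaces. A submanifold is a
subset which, in suitable charts, is an open part of a complemented vector subspace.
An immersion is a $C^k$-map whose tangent maps are injective with complemented image.
As changes of charts are locally Lipschitz, $\Ws$ does not depend on the chart
used to define it.

\section{Admissible operators}\label{secadm}
In this section, $E$ is a Banach space, $\alpha\in\cL(E)$, $L:=L_\alpha$ and
$0<b\leq a\leq1$.
\begin{numba}\label{basic}
On $\cS_a(E)$, the left shift $\lambda z:=(z_1,z_2,\ldots)$ commutes with $L$, has norm
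at most $a$, and satisfies $a^{-n}\|\lambda^nz\|_a\to0$. The right shift
$\rho z:=(0,z_0,z_1,\ldots)$ multiplies norms by $a^{-1}$. Let $\delta_nv$ be the
sequence with entry $v$ in position $n$ and zeros elsewhere.

The map $\orb(v):=(\alpha^nv)_{n\geq0}$ is a linear bijection from $\Es$ onto the closed
subspace $\ker L$ of $\cS_a(E)$. We always give $\Es$ the norm
\[
\|v\|_a:=\|\orb(v)\|_a\;\geq\;\|v\|,
\]
which makes it a Banach space. On this space, $\alpha$ corresponds to $\lambda$. It is
therefore continuous and $a$-contractive, and it is an automorphism if $\alpha\in\GL(E)$.
By the closed graph theorem, a continuous linear map from a Banach space to $E$ with
image in $\Es$ is also continuous as a map to $\Es$.
\end{numba}
\begin{la}\label{forward}
There is a continuous linear map $J\colon\cS_a(\Es)\to\cS_a(E)$ with $LJd=d$ and
$(Jd)_0=0$ for all~$d$.
\end{la}
\begin{proof}
Put $Jd:=\sum_{n\geq0}\rho^{n+1}\orb(d_n)$. The $n$-th term has norm
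$a^{-n-1}\|d_n\|_a$, which tends to $0$, and $L$ takes it to $\delta_nd_n$.
\end{proof}
\begin{prop}\label{crit}
$\alpha$ is $(a,b)$-admissible if and only if there are $C>0$ and $Q_m\in\cL(E)$ for
$m\geq0$, with $Q_0=\id$, such that $\Delta_m:=Q_m-\alpha Q_{m+1}$ maps $E$ into $\Es$ and
\[
\max\{\|Q_mv\|,\|\Delta_mv\|_a\}\leq Cb^{-m}\|v\|\quad\mbox{for all $m\geq0$, $v\in E$.}
\]
\end{prop}
\begin{proof}
Given such $Q_m$ and $h\in\cS_b(E)$, define
\[
y_n:=-\sum_{m\geq0}Q_{m+1}h_{n+m}\in E,\qquad d_n:=\sum_{m\geq0}\Delta_mh_{n+m}\in\Es .
\]
The terms of both series tend to $0$, and both $b^{-n}\|y_n\|$ and $b^{-n}\|d_n\|_a$ are at most
$Cb^{-1}\max_{j\geq n}b^{-j}\|h_j\|$. As $b\leq a$, the sequences $y\in\cS_a(E)$ and
$d\in\cS_a(\Es)$ are continuous linear functions of~$h$. Moreover,
\[
(Ly)_n=-\sum_{m\geq1}Q_mh_{n+m}+\sum_{m\geq0}\alpha Q_{m+1}h_{n+m}=h_n-d_n .
\]
So $Rh:=y+Jd$ satisfies $LRh=h$.

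Conversely, let $R$ be given. Put $G_0:=0$ and $Q_0:=\id$. For $m\geq1$, put
$G_mv:=R\delta_{m-1}v$ and $Q_mv:=-(G_mv)_0$. Then
$\|Q_mv\|\leq\|G_mv\|_a\leq\|R\|b^{1-m}\|v\|$. For each $m\geq0$, the sequence
$\lambda G_{m+1}v-G_mv$ lies in $\ker L$. Its initial entry is $\Delta_mv$, because
$(G_{m+1}v)_1=-\alpha Q_{m+1}v+(\delta_mv)_0$. Hence $\Delta_mv\in\Es$ and
$\|\Delta_mv\|_a\leq\|R\|b^{-m}\|v\|$.
\end{proof}
If $\alpha\in\GL(E)$ satisfies (H1), we write $F:=E/\Es$. We let $\pi\colon E\to F$ be
the quotient map and $\nu\colon F\to E$ be a continuous linear section for it.
\begin{cor}\label{suff}
$\alpha$ is $(a,b)$-admissible in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\alpha$ is $a$-contractive;
\item[\rm(b)] $\alpha$ is $c$-hyperbolic for some $c\in[b,a]$;
\item[\rm(c)] $\alpha\in\GL(E)$ satisfies {\rm(H1)} and {\rm(H2)}.
\end{itemize}
\end{cor}
\begin{proof}
It suffices to find $Q\in\cL(E)$ with $\sup_mb^m\|Q^m\|<\infty$ such that $\id-\alpha Q$
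has image in $\Es$. Indeed, Proposition~\ref{crit} then applies with $Q_m:=Q^m$, since
$\Delta_m=(\id-\alpha Q)Q^m$ and $\id-\alpha Q\colon E\to\Es$ is continuous.
In case (a), take $Q:=0$. In case (b), take $Q:=0\oplus\alpha_2^{-1}$ and note that
$E_1\sub\Es$. In case (c), take $Q:=\nu\wb\alpha^{\,-1}\pi$. Then $\pi\alpha Q=\pi$, and
$Q^m=\nu\wb\alpha^{\,-m}\pi$ for $m\geq1$.
\end{proof}
\begin{la}\label{quot}
Let $\alpha\in\GL(E)$ satisfy {\rm(H1)}.
\begin{itemize}
\item[\rm(a)] The $a$-stable subspace of $\wb\alpha$ is $\{0\}$.
\item[\rm(b)] If $\alpha$ is $(a,b)$-admissible, then {\rm(H2)} holds.
\item[\rm(c)] If $L\colon\cS_a(E)\to\cS_a(E)$ is surjective, then {\rm(H2)} holds with $b=a$.
\end{itemize}
\end{la}
\begin{proof}
(a) Let $v\in F$ be $a$-stable and $y:=(\nu\wb\alpha^{\,n}v)_n\in\cS_a(E)$. The entries
of $Ly$ lie in $\Es$. As this subspace is closed, $\|.\|$ and $\|.\|_a$ are equivalent on
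it, whence $Ly\in\cS_a(\Es)$. Now $y-JLy\in\ker L$ has initial entry $\nu v$. Thus
$\nu v\in\Es$ and $v=0$.

(b) In Proposition~\ref{crit}, we have $\pi Q_m=\wb\alpha\pi Q_{m+1}$. Hence
$\wb\alpha^{\,-m}=\pi Q_m\nu$.

(c) $L_{\wb\alpha}\colon\cS_a(F)\to\cS_a(F)$ is surjective, because sequences can be lifted
by~$\nu$. It is injective by (a), and so has a continuous inverse. Apply (b) to $\wb\alpha$.
\end{proof}
\begin{la}\label{fincod}
If $\alpha\in\GL(E)$ and $\Es$ has finite codimension, then {\rm(H1)} and {\rm(H2)} hold.
\end{la}
\begin{proof}
Let $E_2$ be an algebraic complement of $\Es$. Addition $\Es\times E_2\to E$ is a continuous
linear bijection of Banach spaces, hence an isomorphism. This gives (H1). By
\cite[Proposition~2.4]{FIN}, the finite-dimensional space $F$ is a finite direct sum of
$\wb\alpha$-invariant subspaces $F_c$, $c>0$, and has an ultrametric norm such that
$\|\wb\alpha v\|=c\|v\|$ on $F_c$. Lemma~\ref{quot}\,(a) shows that $F_c=\{0\}$ for $c<a$.
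Hence $a^n\|\wb\alpha^{\,-n}\|$ is bounded.
\end{proof}

\section{Mappings between sequence spaces}\label{secseq}
From now on, $a$, $k$ and $b$ are as in \ref{setting}. In \cite[\S5]{INV}, analytic maps
are shown to act analytically on the spaces $\cS_a$. We need a version which records the
faster decay of non-linear terms.
\begin{prop}\label{nem}
Let $E$ and $F$ be Banach spaces and $\phi\colon E\supseteq U\to F$ be a $C^k$-map with
$\phi(0)=0$ and $\phi'(0)=0$. For small $r>0$, the formula $\phi_*(z):=(\phi(z_n))_n$
defines a $C^k$-map
\[
\phi_*\colon B_r^{\cS_a(E)}\to\cS_b(F),
\]
and $\phi_*(0)=0$, $(\phi_*)'(0)=0$.
\end{prop}
\begin{proof}
Once $\phi_*$ is known to be $C^k$, its derivative can be computed entry by entry, which gives the
last assertion.

Let $k=\omega$, and $\phi(x)=\sum_{j\geq2}\Lambda_j(x,\ldots,x)$ on $B_r^E$ with
$\|\Lambda_j\|r^j\to0$. For $j\geq2$ and $z^1,\ldots,z^j\in\cS_a(E)$,
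\[
a^{-2n}\|\Lambda_j(z^1_n,\ldots,z^j_n)\|\leq\|\Lambda_j\|\prod_{i=1}^ja^{-n}\|z_n^i\|.
\]
So $\Lambda_j$ induces a $j$-linear map $\cS_a(E)^j\to\cS_{a^2}(F)$ of norm at most
$\|\Lambda_j\|$. These maps provide a power series for $\phi_*$ on the ball of radius~$r$.

Let $k=1$, and choose $r$ with $\Lip(\phi|_{B_r})\leq1$. Then $\phi_*$ takes values in
$\cS_a(F)$. Given $z$ in its domain, $Dv:=(\phi'(z_n)v_n)_n$ defines an operator
$\cS_a(E)\to\cS_a(F)$ of norm at most~$1$. For $\ve>0$, choose $s\leq r$ with
$\Lip(\phi|_{B_s})\leq\ve$; then also $\|\phi'\|\leq\ve$ on $B_s$. Only finitely many $z_n$
lie outside $B_s$. Hence there is $t\in\;]0,s]$ such that $\phi-\phi'(z_n)$ has Lipschitz
constant at most $\ve$ on $z_n+B_t$, for all~$n$. Then $\phi_*-D$ has Lipschitz constant
at most $\ve$ on $z+B_t^{\cS_a(E)}$.

The remaining cases are proved in Appendix~\ref{app}.
\end{proof}

\section{Construction of local stable manifolds}\label{secloc}
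The maps in this section need not be invertible.
\begin{numba}\label{local}
For $\alpha\in\cL(E)$, consider the Banach space
\[
X_\alpha:=\{z\in\cS_a(E)\colon L_\alpha z\in\cS_b(E)\},\qquad
\|z\|:=\max\{\|z\|_a,\|L_\alpha z\|_b\}.
\]
The inclusions $\cS_b(E)\sub X_\alpha\sub\cS_a(E)$ are continuous, and
$\orb\colon\Es\to X_\alpha$ is an isometry. The shift $\lambda$ has norm at most $1$ on
$X_\alpha$, and $\lambda^nz\to0$ in $X_\alpha$ for each $z\in X_\alpha$.

Let $U\sub E$ be an open $0$-neighbourhood and $g\colon U\to E$ be a $C^k$-map with $g(0)=0$
and $g'(0)=\alpha$. Put $\wt g:=g-\alpha$ and
\[
Z(g):=\{z\in\cS_a(E)\colon z_n\in U\mbox{ and }z_{n+1}=g(z_n)\mbox{ for all }n\}.
\]
If $z\in Z(g)$, then $\lambda^mL_\alpha z=\wt g_*(\lambda^mz)\in\cS_b(E)$ for large $m$, by
Proposition~\ref{nem}. Thus $Z(g)\sub X_\alpha$.
\end{numba}
\begin{thm}\label{locthm}
In the situation of {\rm\ref{local}}, let $\alpha$ be $(a,b)$-admissible, and abbreviate
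$B_s:=B_s^{\Es}$. Then there are $r>0$, a $C^k$-map $\theta\colon B_r\to X_\alpha$ and a
continuous linear map $\Pi\colon X_\alpha\to\Es$ such that, for all $s\in\;]0,r]$:
\begin{itemize}
\item[\rm(a)] $\theta(0)=0$, $\theta'(0)=\orb$, $\Pi\circ\orb=\id$ and $\Pi\circ\theta=\id$.
\item[\rm(b)] $\theta(B_s)=Z(g)\cap B_s^{X_\alpha}$.
\item[\rm(c)] The map $\gamma\colon B_r\to E$, $v\mto\theta(v)_0$ is injective, as is each
$\gamma'(v)$. Moreover, $\gamma'(0)$ is the inclusion $\Es\to E$.
\item[\rm(d)] The $C^k$-map $\hat g:=\Pi\circ\lambda\circ\theta$ satisfies
$\hat g(B_s)\sub B_s$, $\,g\circ\gamma=\gamma\circ\hat g$ and $\hat g'(0)=\alpha|_{\Es}$.
\end{itemize}
\end{thm}
\begin{proof}
Write $L:=L_\alpha$. The right inverse $R$ is continuous as a map $\cS_b(E)\to X_\alpha$. So
$\id-RL$ is a continuous projection of $X_\alpha$ onto $\ker L$, and we can define
$\Pi:=\orb^{-1}\circ(\id-RL)$. By Proposition~\ref{nem},
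\[
\Phi(z):=z-R\,\wt g_*(z)
\]
defines a $C^k$-map from a $0$-neighbourhood in $X_\alpha$ to $X_\alpha$, with $\Phi(0)=0$ and
$\Phi'(0)=\id$. For small $r$, it is an isometric $C^k$-diffeomorphism of $B_r^{X_\alpha}$ onto
itself. Since $L\Phi(z)=Lz-\wt g_*(z)$, an element $z$ of this ball lies in $Z(g)$ if and only
if $\Phi(z)\in\ker L$. In this case, $\Phi(z)=z-RLz=\orb(\Pi z)$. Hence (a) and (b) hold for
$\theta:=\Phi^{-1}\circ\orb|_{B_r}$.

(c) An orbit is determined by its initial entry, and $\theta$ is injective by (a). So $\gamma$ is
injective. Let $\xi:=\theta'(v)u$. Differentiating $\theta(v)_{n+1}=g(\theta(v)_n)$ gives
$\xi_{n+1}=g'(\theta(v)_n)\xi_n$. If $\gamma'(v)u=\xi_0$ vanishes, then $\xi=0$ and so
$u=\Pi\xi=0$. The formula for $\gamma'(0)$ follows from (a).

(d) The set in (b) is $\lambda$-invariant. So for $v\in B_s$ there is $u\in B_s$ with
$\lambda\theta(v)=\theta(u)$. Applying $\Pi$ gives $u=\hat g(v)$, and comparing initial entries
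gives $g(\gamma(v))=\gamma(u)$. Finally, $\hat g'(0)=\Pi\circ\lambda\circ\orb=\alpha|_{\Es}$.
\end{proof}
On any invariant manifold tangent to $\Es$, the orbits depend differentiably on their initial
point. This does not require admissibility, and will give both uniqueness and the converse.
\begin{la}\label{orbit}
In the situation of {\rm\ref{local}}, let $Y$ be a Banach space. Let $g_1$ and $i$ be $C^k$-maps
from an open $0$-neighbourhood in $Y$ to $Y$ and $U$, respectively, which take $0$ to $0$ and satisfy
$i\circ g_1=g\circ i$ near~$0$. Assume that $j:=i'(0)$ is injective, with image $\Es$.
Then $j\colon Y\to\Es$ is an isomorphism, and there is a $C^k$-map $\zeta\colon V\to X_\alpha$ on
an open $0$-neighbourhood $V\sub Y$ such that
\[
\zeta(V)\sub Z(g),\qquad\zeta(v)_0=i(v)\;\mbox{ for $v\in V$},\qquad\zeta'(0)=\orb\circ j .
\]
\end{la}
\begin{proof}
The first assertion follows from \ref{basic} and the open mapping theorem. Let $A:=g_1'(0)$. As
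$jA=\alpha j$, the operator $A$ is $a$-contractive (see \ref{basic}), hence $(a,b)$-admissible.
Restrict $g_1$ to a $0$-neighbourhood on which $i\circ g_1=g\circ i$, and let $\theta_1$ and
$\gamma_1$ be the maps which Theorem~\ref{locthm} provides for it. Then $\gamma_1'(0)$ is an
isomorphism onto~$Y$. So $u:=\theta_1\circ\gamma_1^{-1}$ is a $C^k$-map from a $0$-neighbourhood
in $Y$ to $X_A$, with $u(v)=(g_1^n(v))_n$ and $u'(0)v=(A^nv)_n$. For $v$ near $0$, define
\[
\zeta(v):=\big(i(u(v)_n)\big)_n=j_*u(v)+(i-j)_*(u(v)),
\]
where $j_*z:=(jz_n)_n$. The linear map $j_*\colon X_A\to X_\alpha$ is continuous, since
$L_\alpha j_*=j_*L_A$. By Proposition~\ref{nem}, the second summand is a $C^k$-map to
$\cS_b(E)\sub X_\alpha$ whose derivative at $0$ vanishes. Thus $\zeta$ has the required properties.
\end{proof}

\section{Global stable manifolds}\label{secglob}
In the situation of \ref{setting}, choose a chart $\kappa\colon P\to\kappa(P)\sub E$ with
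$\kappa(p)=0$ and $T_p(\kappa)=\id_E$. Put $U:=\kappa(P\cap f^{-1}(P))$ and
$g:=\kappa\circ f\circ\kappa^{-1}|_U$.

\head{Proof of the first part of Theorem~\ref{weak}.}
Apply Theorem~\ref{locthm} to~$g$. As $\hat g'(0)$ is an automorphism of $\Es$, we can shrink $r$
so that $\hat g$ is a $C^k$-diffeomorphism of $B_r$ onto an open subset of $B_r$. For
$s\in\;]0,r]$, let $\Omega_s:=\kappa^{-1}(\gamma(B_s))$. Then $\Omega_s\sub\Ws$ and
$f(\Omega_s)\sub\Omega_s$.

If $x\in\Ws$, then $z:=(\kappa(f^{m+n}(x)))_n$ lies in $Z(g)\sub X_\alpha$ for some~$m$. For large
$l$, we have $\lambda^lz\in B_s^{X_\alpha}$, and so $f^{m+l}(x)\in\Omega_s$ by
Theorem~\ref{locthm}\,(b). Since $f(\Ws)=\Ws$, this proves that
\begin{equation}\label{union}
\Ws=\bigcup_{n\geq0}f^{-n}(\Omega_s)\quad\mbox{for all $s\in\;]0,r]$.}
\end{equation}
The bijections $\psi_n:=f^{-n}\circ\kappa^{-1}\circ\gamma\colon B_r\to f^{-n}(\Omega_r)$ satisfy
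$\psi_n=\psi_{n+1}\circ\hat g$. Their inverses therefore form a $C^k$-atlas for $\Ws$. By
Theorem~\ref{locthm}\,(c), conditions (a)$'$ and (b) hold. In particular, the inclusion into $M$ is
continuous, so $\Ws$ is Hausdorff. Condition (c) follows from $f\circ\psi_{n+1}=\psi_n$. The sets
$\Omega_s$ form the required basis of neighbourhoods.

For uniqueness, let $N$ be the set $\Ws$ with any $C^k$-manifold structure satisfying (a)$'$, (b)
and (c). Let $\mu$ be a chart of $N$ with $\mu(p)=0$. Lemma~\ref{orbit} applies to
$g_1:=\mu\circ f\circ\mu^{-1}$ and $i:=\kappa\circ\mu^{-1}$. Since $\zeta(0)=0$, we may assume that
$\zeta(V)\sub B_r^{X_\alpha}$. Then $\zeta=\theta\circ\Pi\circ\zeta$, and hence
$\mu^{-1}=\psi_0\circ\Pi\circ\zeta$ on~$V$. As $(\Pi\circ\zeta)'(0)=j$ is an isomorphism, the identity
map $N\to\Ws$ restricts to a $C^k$-diffeomorphism on some set $O$ which is an open neighbourhood of $p$
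in both manifolds. By (c), the same is true on each $f^{-n}(O)$. These sets cover $\Ws$, by
(\ref{union}). So the two structures agree.\Punkt

\noindent{\bf Proof of Theorem~\ref{main}.}
By Corollary~\ref{suff}\,(c), the preceding proof applies. Let $E_2$ be a closed complement of $\Es$.
The map
\[
B_r\times B_r^{E_2}\to E,\qquad(v,y)\mto\gamma(v)+y
\]
has invertible derivative at $0$. After shrinking $r$, it is a $C^k$-diffeomorphism onto an open set.
Hence each $\Omega_s$ is a submanifold of $M$, and $\gamma$ is an immersion. Then every $\psi_n$ is an
immersion into $M$, which gives (a). Uniqueness holds because (a) implies (a)$'$.\Punkt

Corollary~\ref{findim} now follows from Lemma~\ref{fincod}, and Corollary~\ref{window} from
Corollary~\ref{suff}\,(b).

\section{Necessity of the hypotheses}\label{secnec}
Throughout this section, $E$ is a Banach space and $\alpha\in\GL(E)$.
\begin{numba}\label{shifts}
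Let $w=(w_n)_{n\in\Z}$ be positive numbers such that $w_{n+1}/w_n$ and $w_n/w_{n+1}$ are bounded. For a
Banach space $F$, let $F_w$ be the Banach space of all $u\in F^\Z$ with $w_n\|u_n\|\to0$ as
$|n|\to\infty$, with norm $\max_nw_n\|u_n\|$. Write $ve_n$ for the sequence with $v\in F$ in position
$n$ and zeros elsewhere, and $e_n:=1e_n\in\K_w$. The shift $(\sigma u)_n:=u_{n-1}$ is an automorphism of
$F_w$, and $\|\sigma^m\|=\sup_nw_{n+m}/w_n$ for $m\in\Z$ if $F\neq\{0\}$.
\end{numba}
\begin{numba}\label{weight}
In this section, we take $w_n:=a^n\ve_n$, where $\ve_n:=1/(1+n)$ for $n\geq0$ and $\ve_n:=2-2^n$ for
$n\leq0$. The sequence $\ve_n$ is strictly decreasing and tends to $0$ as $n\to\infty$. So, for
$0\neq u\in F_w$, the numbers
\[
a^{-m}\|\sigma^mu\|=\max_n\,\frac{\ve_{n+m}}{\ve_n}\,w_n\|u_n\|\qquad(m\geq0)
\]
decrease strictly to $0$. In particular, $\sigma$ is $a$-contractive. Note also that
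$a^{-m}\leq w_{-m}\leq2a^{-m}$ and $\|\sigma^{-m}\|\leq2(1+m)a^{-m}$ for $m\geq0$.
\end{numba}
\begin{prop}\label{test}
Let $H:=\K_w\times E_w$, and consider the polynomial diffeomorphism
\[
f\colon E\times H\to E\times H,\qquad f(x,t,u):=(\alpha x+t_0u_0,\,\sigma t,\,\sigma u).
\]
If $\Ws(f,0)$ has a $C^2$-manifold structure with {\rm(a)$'$}, {\rm(b)} and {\rm(c)}, then $\alpha$ is
$(a,a^2)$-admissible.
\end{prop}
\begin{proof}
The inverse of $f$ is $(x,t,u)\mto(\alpha^{-1}(x-t_1u_1),\sigma^{-1}t,\sigma^{-1}u)$. We have
$f'(0)=\alpha\oplus\sigma\oplus\sigma$, with $a$-stable subspace $Y:=\Es\times H$. Apply
Lemma~\ref{orbit} with $k=2$, $g:=f$, and $i$ the inverse of a chart of $\Ws$ around~$0$. After
composing the chart with the isomorphism $j$, we may assume that it takes values in $Y$ and that
$i'(0)$ is the inclusion.

The map $y\mto\pr_Hi(0,y)$ has derivative $\id_H$ at $0$, and thus a local $C^2$-inverse~$\chi$. For
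$y=(t,u)$ near $0$, the sequence $\zeta(0,\chi(y))$ is an orbit of $f$ whose $H$-component starts at~$y$.
Let $\xi(y)\in\cS_a(E)$ be its $E$-component. Then $\xi$ is $C^2$, and
\[
(L_\alpha\xi(t,u))_n=(\sigma^nt)_0(\sigma^nu)_0=t_{-n}u_{-n}\quad\mbox{for $n\geq0$.}
\]
Differentiate this identity twice at $0$. We find that the continuous bilinear map
\[
\Lambda\colon\K_w\times E_w\to\cS_a(E),\qquad\Lambda(t,u):=d^2\xi(0)\big((t,0),(0,u)\big)
\]
satisfies $(L_\alpha\Lambda(t,u))_n=t_{-n}u_{-n}$ for all $t$ and $u$, in every characteristic.
For $h\in\cS_{a^2}(E)$, put
\[
Rh:=\sum_{n\geq0}\Lambda(e_{-n},h_ne_{-n}).
\]
The $n$-th term has norm at most $4\|\Lambda\|a^{-2n}\|h_n\|$, and $L_\alpha$ takes it to $\delta_nh_n$.
So the series converges in $\cS_a(E)$, the map $R$ is continuous and linear, and $L_\alpha Rh=h$.
\end{proof}
\begin{prop}\label{testone}
Let $H:=\K_w$ and $h\in\cS_a(E)$. There is a $C^1$-diffeomorphism $f$ of $E\times H$ with $f(0)=0$ and
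$f'(0)=\alpha\oplus\sigma$ which has the following property: if $\Ws(f,0)$ has a $C^1$-manifold
structure with {\rm(a)$'$} and {\rm(b)}, then $h\in L_\alpha(\cS_a(E))$.
\end{prop}
\begin{proof}
Let $c_n:=a^{-n}\|h_n\|+2^{-n}$. For $n\geq0$, choose $t_{-n}\in\K$ whose absolute value lies within a
fixed factor of $a^n\sqrt{c_n}$, and put $t_n:=0$ for $n>0$. Then $t\in H$. By \ref{weight}, the numbers
$r_n:=\|\sigma^nt\|\geq|t_{-n}|$ decrease strictly to $0$. Moreover, $\|h_n\|/r_n\to0$.

Define $q\colon H\to E$ by $q(y):=h_n$ if $\|y\|=r_n$ for some $n\geq0$, and $q(y):=0$ otherwise. This map
is locally constant away from $0$. If $q(y)\neq q(y')$, then $\|y-y'\|=\max\{\|y\|,\|y'\|\}$. Hence
\[
\Lip(q|_{B_s})\leq\sup\{\|h_n\|/r_n\colon r_n<s\}\to0\quad\mbox{as $s\to0$.}
\]
So $q$ is $C^1$ with $q'(0)=0$, and $f(x,y):=(\alpha x+q(y),\sigma y)$ is a $C^1$-diffeomorphism with
$f'(0)=\alpha\oplus\sigma$.

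Given the manifold structure, the Inverse Function Theorem shows as in the preceding proof that
$\pr_H(\Ws)$ is a $0$-neighbourhood in~$H$. This set is invariant under $\sigma^{-1}$, and $\sigma^nt\to0$.
Thus $(x,t)\in\Ws$ for some~$x$. The $E$-component $z\in\cS_a(E)$ of the orbit of $(x,t)$ satisfies
$(L_\alpha z)_n=q(\sigma^nt)=h_n$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{converse}.}
If $\beta\in\GL(H)$ is $a$-contractive, then $\alpha\oplus\beta$ has $a$-stable subspace $\Es\times H$.
This is complemented if and only if $\Es$ is, and the automorphism induced on the quotient is $\wb\alpha$.
So (i) implies (ii), by Theorem~\ref{main}.

Conversely, a manifold structure with (a) and (b) for a single $f$ as in (ii) forces (H1). If $k\geq2$, a
$C^2$-structure with (a)--(c) for the map in Proposition~\ref{test} also forces (H2), by
Lemma~\ref{quot}\,(b). If $k=1$, then (ii) and Proposition~\ref{testone} show that $L_\alpha$ is surjective
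on $\cS_a(E)$, and (H2) follows from Lemma~\ref{quot}\,(c).\Punkt

\noindent{\bf Proof of the second part of Theorem~\ref{weak}.}
If $\alpha$ is $(a,a^2)$-admissible, then so is $\alpha\oplus\beta$ for each $a$-contractive $\beta$, by
Corollary~\ref{suff}\,(a). Thus the first part of the theorem applies. The other implication is
Proposition~\ref{test}.\Punkt

\section{Examples}\label{secex}
We use the shifts from \ref{shifts}, with various weights. If $\|\alpha^m\|=O((1+m)c^m)$ for $m\geq0$ and
$c'>c$, then $\sup_{m\geq0}(c')^{-m}\|\alpha^mx\|$ is an equivalent ultrametric norm for which
$\|\alpha\|\leq c'$. Applied to $\alpha$ or $\alpha^{-1}$, this justifies the claims of hyperbolicity below.
\begin{example}\label{cross}
\emph{A singular stable set.} Choose $c\in\K$ with $0<|c|<a$. Let $w_n:=1$ for $n\geq0$ and
$w_n:=|c|^{2n}$ for $n\leq0$. Consider the polynomial diffeomorphism
\[
f(y,s,t):=(\sigma y+st\,e_0,\,cs,\,ct)
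\]
of $\K_w\times\K^2$. The first component of $f^n(y,s,t)$ is
\[
\sigma^n\Big(y+st\sum_{j=0}^{n-1}c^{2j}e_{-j-1}\Big).
\]
For fixed $m$ and large $n$, its entry in position $m+n$ has weight $1$ and does not depend on~$n$. If the
orbit tends to $0$, we must therefore have $y_m=0$ for $m\geq0$ and $y_{-j-1}=-stc^{2j}$ for $j\geq0$. As
$w_{-j-1}|stc^{2j}|=|st|\,|c|^{-2}$ has to tend to $0$, this forces $st=0$ and $y=0$. Hence
\[
\Ws=\{0\}\times\{(s,t)\in\K^2\colon st=0\}.
\]
The $a$-stable subspace is $\{0\}\times\K^2$. No manifold structure satisfies (a)$'$ and (b), since the
image of $\Ws$ in $\K^2$ would then be a $0$-neighbourhood.
\end{example}
\begin{example}\label{border}
\emph{The borderline.} For $d\in\{0,1\}$, let $\alpha_d$ be the shift on $\K_w$, where $w_n:=a^n$ for
$n\geq0$ and $w_n:=(1+|n|)^da^{2n}$ for $n\leq0$. Its $a$-stable subspace is $\{0\}$, since
$\|\alpha_d^mu\|\geq a^{n+m}|u_n|$ whenever $n+m\geq0$. Furthermore,
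\[
\|\alpha_d\|=a\quad\mbox{and}\quad\|\alpha_d^{-m}\|=(1+m)^da^{-2m}\quad\mbox{for $m\geq0$.}
\]
So $\alpha_d$ is $c$-hyperbolic for all $c\notin[a^2,a]$. It is not $c$-hyperbolic for $c\in[a^2,a]$, as this
would give $E_1=\{0\}$ and $c^m\|\alpha_d^{-m}\|\to0$.

Let $k\geq2$. Then $\alpha_0$ satisfies (H1) and (H2), whereas $\alpha_1$ is not even $(a,a^2)$-admissible,
by Lemma~\ref{quot}\,(b). Thus our conditions cannot be read off from the set of spectral gaps. For
$\alpha:=\alpha_1$, the map $f$ in Proposition~\ref{test} violates the conclusion of Corollary~\ref{window},
although $f'(0)$ is $c$-hyperbolic for all $c\notin[a^2,a]$ (see \ref{weight}). If $a<1$, then $\alpha_0$
violates (H2) for $k=1$, so the results for $C^1$-maps and $C^2$-maps really differ.
\end{example}
\begin{example}
\emph{A dense tangent space.} Let $a<1$, $k\geq2$, $w_n:=a^n/(1+|n|)$ and $\alpha:=\sigma$ on $E:=\K_w$. Then
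$\|\alpha^m\|=(1+|m|)a^m$ for $m\in\Z$. So $\alpha$ is $a^2$-hyperbolic, and Corollary~\ref{window} applies to
each $f$ with this tangent map. The subspace $\Es$ is dense, as it contains all $e_n$. It is not all of $E$,
since otherwise $\|.\|_a$ and $\|.\|$ would be equivalent and $a^{-m}\|\alpha^m\|$ would be bounded for $m\geq0$.
\end{example}
\begin{example}\label{needbeta}
\emph{The summand $\beta$ in Theorem~{\rm\ref{converse}} is needed.} Let $c>1/b$, $w_n:=c^{|n|}$ and
$\alpha:=\sigma$ on $E:=\K_w$. Then $\Es=\{0\}$ and $\|\alpha^{-m}\|=c^m$, so (H2) fails. Yet $\Ws(f,p)=\{p\}$
for each $C^k$-diffeomorphism $f$ with $T_p(f)=\alpha$.

Otherwise, we find in a chart an orbit $z_n\to0$ with $\|z_{n+1}-\alpha z_n\|<c^{-1}\|z_n\|$ for all~$n$. Call
$m\in\Z$ a \emph{peak} of $z_n$ if the norm of $z_n$ is attained in position~$m$. If $z_n$ had a peak $m\geq0$,
then $z_{n+1}$ would have norm $c\|z_n\|$ and peak $m+1$, and the norms would increase forever. So all peaks are
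negative. Looking at a peak of $z_{n+1}$, we infer that $\|z_{n+1}\|\leq c^{-1}\|z_n\|$. If now $m$ is a peak of
$z_n$, then the entry of $z_{n+1}$ in position $m+1$ has weighted size $c^{-1}\|z_n\|$, and so $m+1$ is a peak
of $z_{n+1}$. After finitely many steps we reach the peak $0$, a contradiction.
\end{example}

\appendix
\section{Proof of Proposition~\ref{nem} for $2\leq k\leq\infty$}\label{app}
It suffices to treat finite~$k$. Since balls are open and closed, we may redefine $\phi$ to be $0$ outside a
ball and assume that $U=E$. We shall show that $\tau^{-2}\phi(\tau x)$ is a $C^k$-function of $x$ which depends
continuously on $\tau\in\K$, including $\tau=0$.

\head{Maps with a parameter.} Let $Y$ be a Banach space. We say that $\Theta\colon\K\times Y\to F$ is of class
$\cD^{0,0}$ if it is continuous. It is of class $\cD^{0,j+1}$ if it is continuous and
\[
\Theta(\tau;y+sy')-\Theta(\tau;y)=s\,\Theta^{\langle1\rangle}(\tau;y,y',s)
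\]
for a map $\Theta^{\langle1\rangle}\colon\K\times(Y\times Y\times\K)\to F$ of class $\cD^{0,j}$. By induction
on $j$, the class $\cD^{0,j}$ contains $\cD^j$ and is closed under sums. It is also closed under substitutions
$y=P(x)$ with a $C^\infty$-map $P$, because the new difference quotient is
$\Theta^{\langle1\rangle}(\tau;P(x),P^{[1]}(x,x',s),s)$.

Let $c(Y)$ be the Banach space of convergent sequences in $Y$ with the supremum norm, and let $(\tau_n)$ be a
convergent sequence in~$\K$. If $\Theta$ is of class $\cD^{0,j}$, then
\[
\Theta_\sharp\colon c(Y)\to c(F),\qquad y\mto(\Theta(\tau_n;y_n))_n
\]
is of class $\cD^j$. For $j=0$, this holds because the points $(\tau_n,y_n)$ and their limit form a compact
set. For the induction step, note that $(\Theta_\sharp)^{[1]}$ is the composition of
$(\Theta^{\langle1\rangle})_\sharp$ with the natural continuous linear map
$c(Y)\times c(Y)\times\K\to c(Y\times Y\times\K)$.

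\head{Rescaling $\phi$.} Define continuous maps
\[
\Psi(\tau;x,v,t):=\phi^{[2]}\big((0,v,0),(x,0,t),\tau\big),\qquad G(\tau;x):=\Psi(\tau;0,x,1).
\]
Since $\phi^{[1]}(0,v,0)=\phi'(0)v=0$ and $\phi(0)=0$, we have
\begin{equation}\label{resc}
\tau\Psi(\tau;x,v,t)=\phi^{[1]}(\tau x,v,\tau t)\quad\mbox{and}\quad\tau^2G(\tau;x)=\phi(\tau x).
\end{equation}
Consequently, $G(\tau;0)=0$ and
\begin{equation}\label{diffG}
G(\tau;x+tv)-G(\tau;x)=t\,\Psi(\tau;x,v,t),
\end{equation}
first for $\tau\neq0$, and then for all $\tau$ by continuity. We also use the identity
\[
\phi^{[1]}(x,v+sv',t)-\phi^{[1]}(x,v,t)=s\,\phi^{[1]}(x+tv,v',st)
\]
(cf.\ \cite[\S1]{FIO}), which is checked by multiplying by $t$. Write $x_1:=x+sx'$ and $t_1:=t+st'$. Together with
(\ref{resc}) and the definition of $\phi^{[2]}$, the identity gives
\begin{align*}
\Psi(\tau;x_1,v+sv',t_1)-\Psi(\tau;x_1,v,t_1)&=s\,\Psi(\tau;x_1+t_1v,v',st_1),\\
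\Psi(\tau;x_1,v,t_1)-\Psi(\tau;x,v,t)&=s\,\phi^{[2]}\big((\tau x,v,\tau t),(x',0,t'),\tau s\big),
\end{align*}
again for $\tau\neq0$ and hence for all~$\tau$. Thus $\Psi^{\langle1\rangle}$ exists. It is the sum of a map
obtained from $\Psi$ by a polynomial substitution and a map of class $\cD^{k-2}$. So if $\Psi$ is of class
$\cD^{0,j}$ with $j\leq k-2$, then it is of class $\cD^{0,j+1}$. It follows that $\Psi$ is of class
$\cD^{0,k-1}$. By (\ref{diffG}), $G$ is of class $\cD^{0,k}$.

\head{Conclusion.} Choose $\tau_n\in\K\setminus\{0\}$ with $|\tau_n|$ within a fixed factor of $a^n$, taking
$\tau_n:=1$ if $a=1$. Then $(\tau_n)$ converges, and so $G_\sharp\colon c(E)\to c(F)$ is $C^k$. As $G(\tau;0)=0$,
it takes $\cS_1(E)$ into $\cS_1(F)$. The latter is complemented in $c(F)$, so $G_\sharp$ restricts to a $C^k$-map
$\cS_1(E)\to\cS_1(F)$. By (\ref{resc}), $\phi_*$ is obtained by composing this map with the isomorphisms
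\[
\cS_a(E)\to\cS_1(E),\;\;z\mto(\tau_n^{-1}z_n)_n\quad\mbox{and}\quad
\cS_1(F)\to\cS_{a^2}(F),\;\;y\mto(\tau_n^2y_n)_n .
\]
Hence $\phi_*$ is $C^k$.\Punkt

\end{document}
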